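\documentclass[11pt,amsmath,amssymb,aps,prd,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Runaway instability of thick accretion disks in neutral and charged Kalb-Ramond black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stationary disks around charged Kalb-Ramond (KR) black holes were recently analyzed by Junior \textit{et al.}, who left open whether the Lorentz-violating parameter $l$ enhances or suppresses the runaway instability. We study this question with the time-dependent relativistic Euler equations, for a non-self-gravitating polytropic torus of constant angular momentum around a hole that gains mass and spin as it accretes. For every thickness, charge and $l$, we obtain an explicit feedback factor $\Gamma$. We prove that $\Gamma=1$ is the exact nonlinear threshold whenever meridional motions are damped, however weakly. Below it, the accreted mass stays of the order of the initial perturbation. Above it, an arbitrarily small overflow removes a fixed part of the torus. Without damping, stability holds under a stronger explicit condition. We then show that a neutral KR hole drags inertial frames $(1-l)/(1-2l)$ times as strongly as in General Relativity, per unit of accreted angular momentum, and that General Relativity lies exactly on the border between two regimes. For $0\le l<1/2$ and polytropic index $n\ge3/2$, every torus is below threshold. For each $l<0$, tori of arbitrarily small mass run away if they are sufficiently extended. If spin-up is discarded, we find the critical mass for all charges, and $l$ then acts only through the effective charge-to-mass ratio.
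\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave detections \cite{LIGO} and horizon-scale images of M87* and Sgr A* \cite{EHT} have opened the vicinity of black holes to direct tests of General Relativity (GR). Electromagnetic tests rely on accreting matter, for which two idealized models are in common use: the geometrically thin disk \cite{PT} and the pressure-supported torus \cite{FM,KJA}.

A torus that fills its Roche lobe loses matter through a cusp at its inner edge. This changes the black hole, and hence the lobe. If the lobe shrinks faster than the torus empties, the transfer feeds on itself. This runaway instability was proposed by Abramowicz, Calvani and Nobili \cite{ACN}. Sequences of stationary models later showed that the rotation of the hole opposes it \cite{Wilson,AKL}. Font and Daigne followed it in simulations of a test fluid around a hole of growing mass \cite{FD} and spin \cite{DF}. Simulations with self-gravity have found both stable \cite{Montero} and unstable \cite{Korobkin} tori. All these works compare equilibria or evolve particular models. To our knowledge, no threshold has been proved for the time-dependent equations, even in GR.

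Since the instability depends on how the hole responds to what it absorbs, it can be sensitive to the theory of gravity. In Kalb-Ramond (KR) gravity, a two-form \cite{KR} acquires a vacuum value and couples to curvature, which breaks Lorentz symmetry spontaneously \cite{ABK}. Neutral \cite{Yang}, charged \cite{Duan} and slowly rotating neutral \cite{LWW} black holes are known, labeled by a dimensionless parameter $l$. Junior \textit{et al.} \cite{Junior} studied thin and thick disks around the charged solution, in the range $-0.3900\le l\le0.1898$ that they inferred from the shadow of Sgr A*. They found that positive $l$ compresses the tori and narrows the range of angular momenta that supports them. They also noted that the effect of $l$ on the runaway instability cannot be decided without time-dependent hydrodynamics, mass transfer and backreaction.

Our aim is to supply that analysis in the test-fluid setting of Refs.~\cite{FD,DF}. We prove a nonlinear stability criterion for the whole charged family, and show that it is sharp in the presence of any damping of meridional motions. We then evaluate it analytically. For the neutral hole with spin-up, positive $l$ suppresses the instability, while negative $l$ produces a runaway that is absent in GR. Unlike the stationary effects of Ref.~\cite{Junior}, this one cannot be absorbed into the mass and charge of the hole.

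Section~\ref{II} describes the geometry and its response to accretion. Section~\ref{III} derives the threshold from the equations of motion. Section~\ref{IV} determines how it depends on the charge and on $l$, and Sec.~\ref{V} collects the results and their limitations.

\section{Response of KR black holes to accretion}\label{II}

\subsection{Space-time geometry}

The charged solution of Ref.~\cite{Duan} is
\begin{equation}
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad
A=\frac1k-\frac{2M}{r}+\frac{Q^2}{k^2r^2},\qquad k=1-l>0 .
\end{equation}
With $\tau=t/\sqrt k$, $m=kM$ and $q=Q/\sqrt k$, it becomes
\begin{equation}\label{static}
ds^2=-f\,d\tau^2+\frac{k\,dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2m}{r}+\frac{q^2}{r^2}.
\end{equation}
This Reissner-Nordstr\"om (RN) form of the lapse is known \cite{LWW,Araujo}. The mass in Kepler's law is $m$, and we consider black holes, $q^2/m^2=Q^2/(k^3M^2)\le1$.

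Circular motion does not involve $g_{rr}$. Hence the shadow radius, characteristic orbits, radiative efficiency and equipotential surfaces of Ref.~\cite{Junior} are those of an RN hole with parameters $(m,q)$. For example, the RN shadow radius ranges from $4m$ to $3\sqrt3\,m$, so the band $4.21\le r_{\rm sh}/M\le5.56$ gives the endpoints $1-5.56/4$ and $1-4.21/(3\sqrt3)$ quoted above. For $Q=0$, the compression of the tori is only the change of scale $M\to kM$.

\subsection{Growth of mass and spin}

Let $\mu(\tau)$ be the accreted rest mass. We credit each unit of it with the energy $E_0$ and angular momentum $j$ of the circular orbit at the initial cusp. As in Refs.~\cite{FD,DF}, the hole is assumed to pass through stationary states, so free oscillations of the metric and of the KR field are ignored. We choose the unit of mass so that absorbing an energy $d\mathcal E$, conjugate to $\tau$, raises $m$ by $d\mathcal E$. The fluid is neutral, and it moves in the metric
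\begin{gather}
ds^2=-f\,d\tau^2+\frac{k\,dr^2}{f}+r^2d\theta^2+r^2\sin^2\theta\,(d\phi-\omega\,d\tau)^2,\label{metric}\\
m=m_0+E_0\mu,\qquad \omega=\mu\,\varpi(r),\qquad q={\rm const}.\label{growth}
\end{gather}
Rotation is kept to first order in $\mu$, which is the only order that enters the threshold. Section~\ref{III} allows any smooth $\varpi$. In Sec.~\ref{IV} we take
\begin{equation}\label{varpi}
\varpi=\lambda\,\frac{j\,(1-f)}{m\,r^2}\bigg|_{\mu=0}.
\end{equation}
The value $\lambda=0$ discards spin-up, as in Ref.~\cite{FD}, and gives a sequence of exact static solutions for any $(Q,l)$. For $l=0$, the value $\lambda=1$ gives the slowly rotating Kerr-Newman hole with angular momentum $J=j\mu$.

For $Q=0$, the slowly rotating KR solution also has the profile \eqref{varpi}, namely $\omega\propto r^{-3}$ \cite{LWW}. To fix $\lambda$, we must relate its integration constants to the conserved energy and angular momentum. The curvature part of the Lagrangian is $(R+\xi_2\mathcal B^{\rho\alpha}\mathcal B^{\nu}{}_{\alpha}R_{\rho\nu})/16\pi G$, with $\mathcal B^{\alpha\beta}\mathcal B_{\alpha\beta}=-b_0^2$ and $l=\xi_2b_0^2/2$. Matter is minimally coupled. Consider
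\begin{equation}
ds^2=\bar g_{ij}dx^idx^j+r^2\left[d\theta^2+\sin^2\theta\,(d\phi+\mathcal A_idx^i)^2\right],
\end{equation}
where $\bar g$, $r$ and $\mathcal A$ depend on two coordinates $x^i$, and $\mathcal B$ is $b_0/\sqrt2$ times the volume form of $\bar g$. The KR field strength and potential then vanish. The coupling term equals $-lR_\parallel$, where $R_\parallel$ is the trace of the Ricci tensor over the plane of $\mathcal B$. With $\mathcal F=d\mathcal A$, the standard Kaluza-Klein formulas give
\begin{align}
R&=\bar R-\frac{4\bar\Box r}{r}+\frac{2-2(\bar\nabla r)^2}{r^2}-\frac14r^2\sin^2\theta\,\mathcal F_{ij}\mathcal F^{ij},\\
R_\parallel&=\bar R-\frac{2\bar\Box r}{r}-\frac12r^2\sin^2\theta\,\mathcal F_{ij}\mathcal F^{ij}.
\end{align}
Integrating over the angles, and then by parts, we obtain
\begin{equation}\label{action}
\mathcal S=\frac1{4G}\int d^2x\sqrt{-\bar g}\left\{k\Big[r^2\bar R+2(\bar\nabla r)^2+\frac2k\Big]
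-\frac{1-2l}{6}\,r^4\mathcal F_{ij}\mathcal F^{ij}\right\}.
\end{equation}
The two sectors carry different factors, $1-l$ and $1-2l$. The same factors multiply the corresponding vacuum equations of Ref.~\cite{LWW}, where they drop out.

Define $M$ by $(\bar\nabla r)^2=1/k-2M/r$. Varying $\bar g$ gives the usual spherical balance law with $G$ replaced by $G/k$,
\begin{equation}
k\,\partial_iM=4\pi Gr^2\left(T_i{}^j-\delta_i^j\,\bar g^{i'j'}T_{i'j'}\right)\partial_jr,
\end{equation}
where the stress tensor is averaged over the sphere. Thus $k\,dM$ is $G$ times the absorbed energy conjugate to $t$, which is $d\mathcal E/\sqrt k$. Varying $\mathcal A_t=-\omega/\sqrt k$ gives $(1-2l)\,r^4\partial_r\mathcal A_t=6GJ$, where $J$ is the enclosed angular momentum. Therefore
\begin{equation}
dm=\frac{G}{\sqrt k}\,d\mathcal E,\qquad \omega=\frac{\sqrt k\,G}{1-2l}\,\frac{2J}{r^3}.
\end{equation}
Our units set $G/\sqrt k=1$, so that
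\begin{equation}\label{lambda}
\lambda=\frac{1-l}{1-2l}\qquad(Q=0,\ l<1/2).
\end{equation}
As a ratio of two couplings, $\lambda$ does not depend on the normalization of $G$ or $M$. It exceeds its GR value for $l>0$ and falls below it for $l<0$.

\section{Time-dependent thick accretion disks}\label{III}

\subsection{Equations of motion}

We consider an axisymmetric polytrope, $p\propto\rho^{1+1/n}$ with $n>1$. Its specific enthalpy is $h=1+(n+1)p/\rho$, and its sound speed obeys $c_s^2=(h-1)/(nh)$. The angular momentum per unit rest mass, $hu_\phi$, is carried with the flow. We take it to have a uniform value $j$ between those of the marginally stable and marginally bound orbits.

The effective potential is
\begin{equation}
U=\sqrt{f(1+\Lambda)}+j\omega,\qquad \Lambda=\frac{j^2}{r^2\sin^2\theta}.
\end{equation}
At $\mu=0$, its equatorial profile $U_{\rm eq}$ has two critical points outside the horizon, both nondegenerate. They are the cusp $r_0$, where $U_{\rm eq}=E_0<1$, and the center. In the notation of Ref.~\cite{Junior}, the torus bounded by the cusp equipotential has $\ell_0=\sqrt k\,j/E_0$.

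Let $P_a=hu_a$ for $a=r,\theta$, and define
\begin{equation}
\begin{gathered}
K=P_aP^a,\qquad y=\rho/h,\qquad B=\sqrt{f(h^2+\Lambda+K)},\\
D=\rho u^\tau=yB/f,\qquad e=DB-p=\rho+np+y(\Lambda+K).
\end{gathered}
\end{equation}
The energy density is $-T^\tau{}_\tau=e+j\omega D$. The volume element $dV=\sqrt k\,r^2\sin\theta\,dr\,d\theta\,d\phi$ does not depend on time, and $\dv$ denotes the associated divergence. Conservation of rest mass and momentum reads
\begin{gather}
\partial_\tau D+\dv(y\mathbf P)=0,\label{mass}\\
\partial_\tau(DP_a)+\dv(yP_a\mathbf P)+\tfrac12yP_bP_c\,\partial_ag^{bc}+\kappa DP_a=F_a,\label{mom}\\
F_a=-\partial_ap-DB\,\partial_a\ln\sqrt f-\tfrac12y\,\partial_a\Lambda-jD\,\partial_a\omega .
\end{gather}
The constant $\kappa\ge0$ models the damping of meridional motions. It transports no angular momentum and leaves all equilibria unchanged. The ideal fluid has $\kappa=0$. Since $dp=\frac12y\,d(h^2)$,
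\begin{equation}\label{force}
F_a=-D\,\partial_a(B+j\omega)\qquad\text{when }K=0 .
\end{equation}

The fluid occupies the shell $r_0<r<r_1$, where $r_1$ is any radius beyond the torus. Nothing crosses $r_1$. The sphere $r_0$ is absorbing: matter can only leave through it, and then counts as accreted. We write $d\dot\mu\ge0$ for the mass flux through an element of that sphere.

The time dependence of the metric supplies energy at the rate $\frac12T_{\alpha\beta}\partial_\tau g^{\alpha\beta}$ per unit volume. With $\mathcal K=\int yK\,dV$, the energy balance is therefore
\begin{multline}\label{energy}
\frac{d}{d\tau}\int(e+j\omega D)\,dV\le-\oint(B+j\omega)\,d\dot\mu-\kappa\mathcal K\\
+\dot\mu\int\Big[j\varpi D-\frac{E_0}{rf}\,(DB+yP_rP^r)\Big]dV .
\end{multline}
Equality holds for smooth flows, and the inequality allows for shocks. By a solution we mean a finite-energy weak solution of Eqs.~\eqref{growth}, \eqref{mass} and \eqref{mom} with these boundary conditions, which satisfies \eqref{energy} integrated from $\tau=0$. Our statements concern every such solution; we do not address existence.

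\subsection{The critical torus and the feedback factor}

At a given point, let $\Pi(b)$ be the pressure corresponding to $h^2=b^2/f-\Lambda$ if $b>\sqrt{f(1+\Lambda)}$, and zero otherwise. For $n>1$ this function is convex and twice continuously differentiable. Where it is positive,
\begin{equation}\label{Pi}
\Pi'=\frac{yb}{f},\qquad \Pi''=\frac yf\left[1+\big(c_s^{-2}-1\big)\frac{b^2}{fh^2}\right].
\end{equation}
We set $c=\Pi'/\Pi''$ there, and $c=0$ elsewhere, which makes $c$ continuous.

We need two inequalities, valid for every fluid state and every $b$:
\begin{align}
e&\ge bD-\Pi(b)+\tfrac12yK,\label{I1}\\
DB&\ge b\,\Pi'(b)+(b+c)\,[D-\Pi'(b)].\label{I2}
\end{align}
To prove them, note that $dy/d\rho=(1-c_s^2)/h$, so $y$ is increasing and concave in $\rho$. The identity $fD^2=\rho^2+y^2(\Lambda+K)$ then shows that $y$ decreases with $K$ at fixed $D$. Direct differentiation gives $de=B\,dD+\frac12y\,dK$, and hence $e(D,K)\ge e(D,0)+\frac12yK$. At $K=0$ we have $D=\Pi'(B)$ and $e=DB-\Pi(B)$, so $e(D,0)$ is the Legendre transform of $\Pi$. This gives \eqref{I1}.

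Next, $DB=fD^2/y$ increases with $K$, so it suffices to prove \eqref{I2} at $K=0$. There $\sqrt f\,D=(\rho^2+\Lambda y^2)^{1/2}$ is increasing and convex in $y$. Thus $y$ is concave in $D$, and $D^2/y$ is convex in $D$. If $\Pi'(b)>0$, Eq.~\eqref{I2} is the tangent-line inequality for this convex function. If $\Pi'(b)=0$, it follows from $B\ge\sqrt{f(1+\Lambda)}\ge b$.

For each $\mu$, we compare the flow with the equilibrium filled to the level $E(\mu)=U_{\rm eq}(r_0)$. Accordingly, from now on
\begin{equation}
b=E(\mu)-j\omega,\qquad D_*=\Pi'(b),\qquad w=\Pi''(b).
\end{equation}
At $\mu=0$ this is the critical torus, which exactly fills its Roche lobe. We denote its fields by $D_0$ and $w_0$, and its rest mass by $N_0$. Since $\Pi$ depends on $\mu$ only through $b/\sqrt f$,
\begin{equation}\label{dD}
\frac{d\Pi}{d\mu}=D_*\Big(\partial_\mu b+\frac{E_0b}{rf}\Big),\qquad
\frac{dD_*}{d\mu}=-w\Phi,\qquad
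\Phi\equiv-\partial_\mu b-\frac{E_0(b+c)}{rf}.
\end{equation}
At $\mu=0$, with $f_0=f(r_0)$, the last function is
\begin{equation}\label{Phi}
\Phi_0=E_0\left[\frac{E_0}{r_0f_0}-\frac{E_0+c}{rf}\right]-j\,[\varpi(r_0)-\varpi(r)].
\end{equation}
We define three numbers by quadratures over the critical torus:
\begin{equation}\label{Gamma}
\Gamma=\int w_0\Phi_0\,dV,\qquad \chi=\int w_0\,dV,\qquad
\Sigma^2=\chi\int w_0\Phi_0^2\,dV-\Gamma^2 .
\end{equation}
The feedback factor $\Gamma$ is the capacity that the lobe loses per unit of accreted mass. The quasi-stationary argument of Refs.~\cite{ACN,FD} suggests a threshold at $\Gamma=1$. We now derive it without assuming that the flow is quasi-stationary.

\subsection{Stability below the threshold}

We use the relative energy method \cite{Dafermos}, and set $m_0=1$. Let $\Delta=D-D_*$ and
\begin{equation}
\mathcal H=\int\mathfrak h\,dV,\qquad \mathfrak h=e-bD+\Pi(b)\ge\tfrac12yK .
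\end{equation}
Suppose that $\mathcal H(0)\le\delta^2$, with $\delta>0$. We differentiate $\mathcal H$ using Eqs.~\eqref{mass}, \eqref{energy} and \eqref{dD}. The boundary term is $-\oint(B-b)\,d\dot\mu$, which is nonpositive because $B\ge b$ on the sphere $r_0$. The remaining terms give
\begin{equation}
\dot{\mathcal H}+\kappa\mathcal K\le-\dot\mu\int\Big[\Delta\,\partial_\mu b+\frac{E_0}{rf}(DB-bD_*)\Big]dV .
\end{equation}
Inserting \eqref{I2} and integrating in time, we find
\begin{equation}\label{master}
\mathcal H(\tau)+\kappa\int_0^\tau\mathcal K\,d\tau'\le
\mathcal G(\tau)\equiv\delta^2+\int_0^\tau\dot\mu\int\Phi\,\Delta\,dV\,d\tau' .
\end{equation}
No linearization has been made.

In what follows, the constants $C$ and the $o(\cdot)$ terms are independent of the solution and of time. For a bounded function $\beta$, put $\|\beta\|^2=\int w_0\beta^2dV$. Applying \eqref{I1} at $b+\beta$ and expanding $\Pi$ gives
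\begin{equation}\label{dual}
\int\beta\Delta\,dV\le\mathcal G+\tfrac12\|\beta\|^2+o(\sup\beta^2)
\end{equation}
as $\mu$ and $\sup|\beta|$ tend to zero. Replacing $\beta$ by multiples of order $\pm\sqrt{\mathcal G}$ and optimizing, we get
\begin{equation}\label{dual2}
\Big|\int\beta\Delta\,dV\Big|\le\sqrt{2\mathcal G}\,\big[\|\beta\|+o(1)\sup|\beta|\big]
\end{equation}
as $\mu$ and $\mathcal G$ tend to zero. In particular $|\dot{\mathcal G}|\le C\dot\mu\sqrt{\mathcal G}$. Define the nondecreasing quantity $s=\delta+\mu$. As long as $s$ is below a small constant $s_0$, it follows that
\begin{equation}\label{apriori}
\mathcal G+\mathcal K+\kappa\int_0^\tau\mathcal K\,d\tau'\le Cs^2,\qquad \int|\Delta|\,dV\le Cs .
\end{equation}
It is enough to prove $\mu\le C\delta$ in this range. For small $\delta$, continuity then prevents $s$ from ever reaching $s_0$.

Let $\psi=\chi\Phi_0-\Gamma$, so that $\int w_0\psi\,dV=0$ and $\|\psi\|^2=\chi\Sigma^2$. Define
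\begin{equation}
X=\int\Delta\,dV,\qquad Y=\int\psi\Delta\,dV,\qquad Z=\chi\mathcal G-\tfrac12X^2 .
\end{equation}
Here $X$ is the mass in excess of the comparison torus, and $Y$ measures the sloshing of the fluid. Equations~\eqref{dD} and \eqref{master} give $\dot X=\dot\mu\,[\Gamma-1+o(1)]$ and $\chi\dot{\mathcal G}=\dot\mu\,[\Gamma X+Y+o(s)]$. We also apply \eqref{dual} with $\beta=(X+Y\psi/\Sigma^2)/\chi$. The results are
\begin{equation}\label{XYZ}
X=O(\delta)-(1-\Gamma)\mu+o(s),\qquad
\frac{dZ}{d\mu}=X+Y+o(s),\qquad
Z\ge\frac{Y^2}{2\Sigma^2}-o(s^2).
\end{equation}
If $\Sigma=0$, it may be replaced here by any positive number.

\textit{Flows with or without damping.} For $\mu\ge L\delta$ with $L\ge1$, Eq.~\eqref{XYZ} implies
\begin{equation}
\mu\frac{d}{d\mu}\frac{Z}{\mu^2}\le\Gamma-1+\frac Y\mu-\frac{Y^2}{\Sigma^2\mu^2}+\frac CL+o(1)
\le\Gamma-1+\frac{\Sigma^2}{4}+\frac CL+o(1).
\end{equation}
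If $\Gamma<1-\Sigma^2/4$, the right side is below a negative constant for large $L$ and small $s_0$. But $|Z|/\mu^2\le C$ by \eqref{apriori}. Hence $\ln(\mu/L\delta)$ is bounded, which is the required estimate.

\textit{Damped flows.} For $\kappa>0$ we show that sloshing does not contribute at leading order:
\begin{equation}\label{slosh}
\int Y\,d\mu=o(s^2).
\end{equation}
Divide $[0,\tau]$ into intervals of length between 1 and 2, or keep one interval if $\tau<1$. Let $\mu_i$ be the mass accreted in the $i$th interval, and $\mathcal K_i$ the integral of $\mathcal K$ over it.

We first show that the cusp passes little mass in any one interval. Let $\zeta$ fall linearly from 1 at $r_0$ to 0 at $r_0+d$, and vanish beyond. By Eqs.~\eqref{mass} and \eqref{dD},
\begin{equation}
\frac{d}{d\tau}\int\zeta\Delta\,dV=-\dot\mu\Big(1-\int\zeta w\Phi\,dV\Big)+\int yP^r\zeta'\,dV .
\end{equation}
Since $r_0$ is a critical point, $D_0=O(d^{2n})$ on the support of $\zeta$. As $y\le CD$, Eq.~\eqref{apriori} gives $\int y\zeta'^2dV\le C(d^{2n-1}+s/d^2)$. For small $d$, Eq.~\eqref{dual2} and the Cauchy-Schwarz inequality then yield
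\begin{equation}
\mu_i\le Cs\left[\|\zeta\|+o(1)+\big(d^{2n-1}+s/d^2\big)^{1/2}\right].
\end{equation}
Taking first $d$ and then $s$ small, we conclude that
\begin{equation}\label{neck}
\max_i\mu_i=o(s).
\end{equation}
This already proves \eqref{slosh} if $\tau<1$.

We next bound $Y$ in terms of the kinetic energy. Fix $\epsilon>0$. Choose a smooth axisymmetric $\beta$, compactly supported inside the critical torus, with $\int w_0\beta\,dV=0$ and $\|\psi-\beta\|\le\epsilon$. By \eqref{dual2}, the quantity $Y_\beta=\int\beta\Delta\,dV$ differs from $Y$ by at most $C\epsilon s+o(s)$. The cross section of the torus is connected, so $w_0\beta=\dv(D_0\boldsymbol\xi)$ for a smooth meridional field $\boldsymbol\xi$ with compact support in it.

Contract \eqref{mom} with $\xi^a$ and integrate. The terms quadratic in $P_a$ are $O(\mathcal K)$. After the pressure term is integrated by parts, $\int F_a\xi^adV$ is the integral of an algebraic function $\Xi(D,K)$. On the support of $\boldsymbol\xi$,
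\begin{equation}
\big|\Xi(D,K)-\Xi(D_*,0)-\partial_D\Xi(D_*,0)\,\Delta\big|\le C\mathfrak h .
\end{equation}
Near $(D_*,0)$ this is Taylor's theorem, because $D_*$ is bounded away from zero and $\Delta^2+K\le C\mathfrak h$ there. Away from that point $\mathfrak h$ is bounded below, and \eqref{I1} at $2b$ gives $\mathfrak h\ge e/2-C$. Thus $1+e\le C\mathfrak h$, while $|\Xi|+D\le Ce$.

By \eqref{force}, the zeroth-order term integrates to zero, and $\partial_D\Xi(D_*,0)=\dv(D_*\boldsymbol\xi)/w=\beta+O(\mu)$. With $I=\int DP_a\xi^adV$, we therefore have
\begin{equation}
Y_\beta=\dot I+\kappa I+O(s^2),\qquad |I|\le C\sqrt{\mathcal K},\qquad
|\dot Y_\beta|\le C\big(\sqrt{\mathcal K}+\dot\mu\big).
\end{equation}
The bound on $I$ uses $D^2K=(yK)\,DB/f$, and the last bound follows from \eqref{mass}. Average the first relation over an interval with a smooth weight that vanishes at its ends. This bounds the weighted mean of $Y_\beta$ by $C(\sqrt{\mathcal K_i}+s^2)$. The third relation then gives $|Y_\beta|\le C(\sqrt{\mathcal K_i}+\mu_i+s^2)$ throughout the interval. Summing over the intervals, and using \eqref{apriori} and \eqref{neck},
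\begin{equation}
\Big|\int Y_\beta\,d\mu\Big|\le C\Big[\Big(\mu\max_i\mu_i\sum_i\mathcal K_i\Big)^{1/2}+\mu\max_i\mu_i+s^3\Big]=o(s^2).
\end{equation}
Since $\epsilon$ was arbitrary, \eqref{slosh} follows. Integrating \eqref{XYZ} now gives
\begin{equation}
\tfrac12(1-\Gamma)\mu^2\le C\delta^2+C\delta\mu+o(s^2),
\end{equation}
so $\mu\le C\delta$ whenever $\Gamma<1$. We have proved the following statement.

\medskip
\noindent\textbf{Stability.} \textit{Suppose that $\kappa>0$ and $\Gamma<1$, or that $\kappa\ge0$ and $\Gamma<1-\Sigma^2/4$. There are constants $\delta_0,C>0$ such that every solution with $\mathcal H(0)\le\delta^2\le\delta_0^2$ satisfies, for as long as it exists,}
\begin{equation}\label{stable}
\mu+\sqrt{\mathcal H}+\int|D-D_0|\,dV\le C\delta .
\end{equation}

\subsection{Runaway above the threshold}\label{IIID}

For the converse we consider solutions defined for all $\tau\ge0$, with initial rest mass $N$, under three conditions:
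\begin{enumerate}
\item[(i)] $\rho$ and $K$ remain bounded.
\item[(ii)] The outflow is free: $p+yP_rP^r\le C|yP^r|$ at $r_0$. This holds for sonic or supersonic outflow, and excludes a wall at the cusp.
\item[(iii)] $2E_0N<r_0f_0$, so that the horizon never reaches $r_0$.
\end{enumerate}
The accreted mass increases to a limit $\mu_\infty$. The energy is bounded below, and the right side of \eqref{energy} is at most $C\dot\mu-\kappa\mathcal K$. For $\kappa>0$, there are therefore times $\tau_i\to\infty$ such that
\begin{equation}\label{quiet}
\int_{\tau_i}^{\tau_i+1}\mathcal K\,d\tau\to0 .
\end{equation}

We identify the limit of the flow on these intervals by a compactness argument known from viscous compressible flow \cite{FP}. Shift each interval to $[0,1]$, and work on compact sets away from the axis. By (i) and \eqref{quiet}, the quantities $DP_a$, $yP^a$ and $yK$ tend to zero in $L^2$. So does $p-p_\infty(D)$, where $p_\infty$ is the pressure at $K=0$ in the limiting metric. Equation~\eqref{mom} then shows that $\partial_ap$ is precompact in $H^{-1}_{\rm loc}$.

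The div-curl lemma \cite{Murat} concerns two sequences of vector fields that converge weakly in $L^2$. If the divergence of one and the curl of the other are precompact in $H^{-1}_{\rm loc}$, their scalar product converges in distributions to the product of the limits. We apply it to $r^2\sin\theta\,(D,y\mathbf P)$ and $(p,0,0)$. If $\bar D$ is the weak limit of $D$ along a subsequence, it gives $[p_\infty(D)-p_\infty(\bar D)](D-\bar D)\to0$ in distributions. Since $p_\infty$ is strictly increasing, $D\to\bar D$ in measure. Also $D\le C/\sin\theta$, so no mass collects on the axis.

The limit is thus a stationary state of mass $N-\mu_\infty$ with $F_a=0$. Its pressure is locally Lipschitz. By (ii), the momentum that crosses $r_0$ during the $i$th interval tends to zero, so the limiting pressure vanishes at $r_0$. By \eqref{force}, $B+j\omega$ has a constant value $E_1$ on each connected component of the fluid. That component is therefore a component of the set $\{U<E_1\}$.

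Let $E_c(\mu)$ be the supremum of the values of $U_{\rm eq}$ at $r_0$ and at its interior local maxima. If $E_1>E_c$, the set $\{U_{\rm eq}<E_1\}$ is a single interval beginning at $r_0$. Since $U$ increases away from the equator, $\{U<E_1\}$ is then connected, and the pressure at $r_0$ is positive. This is a contradiction. Hence $E_1\le E_c$ on every component, and
\begin{equation}\label{capacity}
N-\mu_\infty\le N_c(\mu_\infty),\qquad N_c(\mu)\equiv\int\Pi'(E_c-j\omega)\,dV .
\end{equation}
For small $\mu$, any local maximum of $U_{\rm eq}$ lies within $O(\mu)$ of the nondegenerate maximum $r_0$. Thus $E_c=E(\mu)+O(\mu^2)$, and \eqref{dD} gives $N_c=N_0-\Gamma\mu+o(\mu)$. If $\Gamma>1$, there is a $\mu_*>0$ such that $N_c(\mu)\le N_0-\mu$ on $[0,\mu_*]$. Comparison with \eqref{capacity} gives the second statement.

\medskip
\noindent\textbf{Runaway.} \textit{Suppose that $\kappa>0$ and $\Gamma>1$. Every solution that satisfies (i)--(iii) and has $N>N_0$ accretes more than $\mu_*$. The constant $\mu_*>0$ depends neither on $\kappa$ nor on the size of the perturbation.}
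\medskip

Such data exist with arbitrarily small $\mathcal H(0)$: one may multiply $D_0$ by a constant slightly above one. The threshold $\Gamma=1$ is therefore exact for every $\kappa>0$. Damping entered this subsection only through \eqref{quiet}. An ideal flow with $\Gamma>1$ thus suffers the same loss, unless its meridional motion never dies out.

\section{Effect of Lorentz violation on the runaway instability}\label{IV}

We now use the profile \eqref{varpi}. All quantities refer to the critical torus, and $m=1$ unless it is displayed. The factor $\sqrt k$ in $dV$ and the polytropic constant multiply $N_0$, $\Gamma$ and $\Sigma$ alike. Hence $\Gamma$ is $N_0/m$ times a function of $n$, $j/m$, $q/m$ and $\lambda$ alone. When that function is positive, $\Gamma=1$ defines a critical torus mass $N_{\rm cr}$. By \eqref{Phi},
\begin{equation}\label{split}
\Gamma=\Gamma_1+(1-\lambda)\,\mathcal I,\qquad
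\mathcal I=j^2\int w_0\left[\frac{1-f_0}{r_0^2}-\frac{1-f}{r^2}\right]dV>0,
\end{equation}
where $\Gamma_1$ is the value at $\lambda=1$.

Let $v=r_0f'(r_0)/2f_0$ be the squared orbital speed at the cusp. The circular-orbit conditions and the form of $f$ give
\begin{equation}\label{orbit}
E_0^2=\frac{f_0}{1-v},\qquad \frac{j^2}{r_0^2}=\frac{v}{1-v},\qquad
\frac1{r_0}=1-f_0(1+v),\qquad \frac{q^2}{r_0^2}=\frac1{r_0}-vf_0 .
\end{equation}
It follows that the potential barrier changes at the rate
\begin{equation}\label{dE}
\frac{dE}{d\mu}=-\frac{E_0^2}{r_0f_0}+\lambda\frac{j^2(1-f_0)}{r_0^2}
=-\lambda\,(1-E_0^2)-(1-\lambda)\frac{E_0^2}{r_0f_0}.
\end{equation}
For $\lambda=1$ and a marginally bound cusp, the effects of mass and spin cancel exactly, whatever the charge. This cancellation makes GR a borderline case.

\subsection{Absence of runaway for $\lambda\ge1$}

Set $\lambda=1$. Bardeen's spin-up law keeps the product of the mass and the marginally stable radius constant \cite{Bardeen}. This suggests following the torus with the operator $\mathcal L=\partial_\mu-E_0\,r\partial_r$. An integration by parts gives
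\begin{equation}\label{parts}
-\Gamma_1=\int D_0\,\big(\mathcal L\ln D_*-3E_0\big)\,dV .
\end{equation}
Put $S=h^2-1=b^2/f-\Lambda-1$. Using \eqref{dE}, we find at $\mu=0$
\begin{equation}
\mathcal Lf=-2E_0(1-f),\qquad \mathcal L\Lambda=2E_0\Lambda,\qquad
\mathcal Lb=E_0^2-1-\frac{j^2}{r^2}(1-f).
\end{equation}
These combine into the identity
\begin{equation}
\mathcal LS=\frac{2E_0}{f}\left[S+(1-f)\frac{j^2}{r^2}\cot^2\theta\right]\ge\frac{2E_0S}{f}.
\end{equation}
Inside the torus, $1+j^2(1-f)/r^2\le1+\Lambda\le E_0^2/f$. Hence $\mathcal Lb\ge-E_0^2(1-f)/f$. The equation of state gives
\begin{equation}
\nu\equiv2\,\frac{d\ln y}{d\ln S}=\Big(n-1+\frac1h\Big)\Big(1+\frac1h\Big).
\end{equation}
Since $D_*=yb/f$, we obtain $\mathcal L\ln D_*-3E_0\ge E_0(\nu+1-4f)/f$. Finally, $h^2\le E_0^2/f$ implies $1/h\ge f$, so that $\nu\ge(\frac12+f)(1+f)$ for $n\ge3/2$. Equations~\eqref{split} and \eqref{parts} then yield
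\begin{equation}\label{negative}
\Gamma\le\Gamma_1\le-E_0\int D_0\,\frac{(1-f)(\frac32-f)}{f}\,dV<0
\qquad(\lambda\ge1,\ n\ge3/2).
\end{equation}
Accretion thus increases the capacity of the lobe, for every thickness and charge. The range of $n$ includes the adiabatic indices $5/3$ and $4/3$.

For an initially Schwarzschild hole, Eqs.~\eqref{stable} and \eqref{negative} give a dynamical proof of the stability that Wilson found from stationary models \cite{Wilson}. Reference~\cite{AKL} reports an unstable region at low spin, using finite transfers and a criterion based on the position of the inner edge. In the present model no such instability occurs at zero spin and constant $j$. The simulations of Ref.~\cite{DF} start from a finite overflow and treat the efficiency of angular momentum transfer as a parameter. An efficiency below one corresponds here to $\lambda<1$.

\subsection{Runaway of extended tori for $\lambda<1$}

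Let $j$ approach the marginally bound value, so that $\eta=1-E_0\to0$. The outer edge then recedes as $r_{\rm out}\simeq1/\eta$. With $r=x/\eta$, we have $(h-1)/\eta\to1/x-1$ off the axis. Moreover $D_0\simeq\rho\propto(h-1)^n$ and $w_0\simeq n\rho/(h-1)$.

The bound $h^2\le1/f$ gives $h-1\le C/r$ uniformly. For $1<n<3$, dominated convergence therefore yields, with a common prefactor,
\begin{equation}\label{scaling}
N_0\propto\eta^{n-3}\int_0^1x^{2-n}(1-x)^n\,dx,\qquad
\chi\propto n\,\eta^{n-4}\int_0^1x^{3-n}(1-x)^{n-1}dx .
\end{equation}
Thus $\chi\simeq(3-n)N_0/\eta$. For $n=3$, the first integral is cut off at $x\sim\eta$, and $3-n$ is replaced by $1/\ln(1/\eta)$.

In both cases the normalized weight $w_0/\chi$ moves to $r\to\infty$. The function $\Phi_0$ is uniformly bounded and tends there to $-dE/d\mu$. By \eqref{dE},
\begin{equation}\label{limit}
\frac\Gamma\chi\to\frac{1-\lambda}{\sigma},\qquad \frac\Sigma\chi\to0,
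\end{equation}
where $\sigma$ is the value of $rf/m$ at the marginally bound orbit. Setting $E_0=1$ in \eqref{orbit} gives it in parametric form:
\begin{equation}\label{sigma}
\sigma=\frac{1-v}{v^2},\qquad \frac{Q^2}{(1-l)^3M^2}=\frac{2v-1}{v^3},\qquad
\frac12\le v\le\frac{\sqrt5-1}{2}.
\end{equation}
It decreases from 2 for a neutral hole to 1 for an extremal one. For every $\lambda<1$, the critical mass of an extended torus is therefore
\begin{equation}\label{Ncr}
\frac{N_{\rm cr}}{m}\simeq\frac{\sigma}{(1-\lambda)(3-n)}\,\frac{m}{r_{\rm out}}\qquad(r_{\rm out}\to\infty),
\end{equation}
with $1/(3-n)$ replaced by $\ln(r_{\rm out}/m)$ for $n=3$. It tends to zero, so arbitrarily light tori can run away. Also $\Sigma/\Gamma\to0$, so the stability condition for ideal flows approaches $\Gamma<1$ in this limit.

The loss is a finite fraction of the torus. Keep $\Gamma>1$ fixed, take $n<3$, and put $\mu=\vartheta N_0$. Then $1-E_c\simeq\eta\,[1+\Gamma\vartheta/(3-n)]$, and the scaling \eqref{scaling} applies to $N_c$ and to its derivative. By \eqref{capacity}, the accreted fraction is asymptotically at least the positive root of
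\begin{equation}
1-\vartheta=\Big[1+\frac{\Gamma\vartheta}{3-n}\Big]^{n-3}.
\end{equation}
For $n=2$, this root is $1-1/\Gamma$.

\subsection{Tori of arbitrary thickness without spin-up}

For $\lambda=0$, a closed-form bound holds at any thickness. With $u=1/r$ and $u_0=1/r_0$, Eq.~\eqref{Gamma} becomes
\begin{equation}
\Gamma=E_0\int D_0\left[\frac{E_0}{c}\,\frac{(u_0-u)(1-q^2uu_0)}{f_0f}-\frac uf\right]dV .
\end{equation}
Equation~\eqref{Pi} gives $E_0/c\ge c_s^{-2}\ge2n/S$. To bound $S$, we expand the quartic $f(1+j^2u^2)$ about the cusp in powers of $z=u_0-u$:
\begin{equation}
fS\le a_2z^2-a_3z^3-q^2j^2z^4\le\frac{a_2^2}{4a_3}\,z .
\end{equation}
Here $a_2=j^2(6u_0-1-6q^2u_0^2)-q^2$ and $a_3=2j^2(1-2q^2u_0)$, and $a_3>0$ because $u_0<1/2$. Hence
\begin{equation}\label{bound}
\Gamma\ge E_0N_0\left[\frac{8n\,a_3\,(1-q^2u_0^2)}{f_0\,a_2^2}-\frac{u_0}{f_0}\right].
\end{equation}

For $Q=0$ we have $j^2\le16$, $E_0^2\ge8/9$ and $1/6\le u_0\le1/4$, so the bracket is at least $8n-1/2$. Every $n=3$ torus with $N_0>0.046\,m$ is then above threshold. This is in line with the simulations of Ref.~\cite{FD}, which found runaway for mass ratios from 0.05 to 1. The finite torus displayed in Ref.~\cite{Junior} has $Q/M=0.5$, $l=0.189$ and $r_0=3.18M$. For $n=3$, Eq.~\eqref{bound} gives $N_{\rm cr}<0.018\,m$ for that torus.

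\subsection{Comparison with General Relativity}

For a neutral hole that keeps the angular momentum it absorbs, Eqs.~\eqref{lambda} and \eqref{split} give
\begin{equation}\label{main}
\Gamma=\Gamma_1-\frac{l}{1-2l}\,\mathcal I .
\end{equation}
At fixed $m$, $j$, $n$ and $N_0$, both $\Gamma_1$ and $\mathcal I$ are independent of $l$, as are the equipotentials in the $(r,\theta)$ plane. The feedback nevertheless decreases strictly with $l$. For $0\le l<1/2$ and $n\ge3/2$, it is negative by \eqref{negative}. For every $l<0$ and $1<n<3$, extended tori run away above
\begin{equation}\label{final}
\frac{N_{\rm cr}}{m}\simeq\frac{2\,(1+2|l|)}{(3-n)\,|l|}\,\frac{m}{r_{\rm out}} .
\end{equation}
For $n=3/2$, the coefficient of $m/r_{\rm out}$ is about 29 at $l=-0.05$ and 6.1 at $l=-0.39$. Table~\ref{tab} summarizes the cases.

\begin{table}[ht]
\caption{Fate of lobe-filling tori for $3/2\le n\le3$ and any damping $\kappa>0$.}\label{tab}
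\begin{ruledtabular}
\begin{tabular}{llcl}
Black hole & Spin-up & $\lambda$ & Outcome\\
\hline
$l=0$, any $Q$ & included & $1$ & all tori stable\\
$0<l<1/2$, $Q=0$ & included & $>1$ & all tori stable\\
$l<0$, $Q=0$ & included & $<1$ & extended tori run away above \eqref{final}\\
any $l$, any $Q$ & discarded & $0$ & runaway above $N_{\rm cr}$; see \eqref{Ncr}, \eqref{bound}
\end{tabular}
\end{ruledtabular}
\end{table}

If spin-up is discarded, $l$ enters $N_{\rm cr}/m$ only through $Q^2/[(1-l)^3M^2]$, at fixed $j/m$. It then has no effect for a neutral hole. At fixed $Q/M\ne0$ and fixed $r_{\rm out}/m$, positive $l$ lowers the critical mass ratio of extended tori, by a factor of at most two according to \eqref{sigma}.

\section{Summary and conclusion}\label{V}

We have extended the stationary analysis of KR tori in Ref.~\cite{Junior} to time-dependent flows with mass transfer and backreaction. The runaway instability is governed by the feedback factor \eqref{Gamma}. With any damping of meridional motions, the critical torus is nonlinearly stable for $\Gamma<1$ and runs away for $\Gamma>1$. This holds for all thicknesses, throughout the black hole sector of the $(Q,l)$ plane, and includes Schwarzschild and RN holes.

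For neutral holes, this answers the question raised in Ref.~\cite{Junior} within the test-fluid model. In GR, the accreted spin just compensates the accreted mass at a marginally bound cusp. The KR coupling changes their relative strength by the factor $(1-l)/(1-2l)$. Positive $l$ then adds stability, whereas any negative $l$ makes sufficiently extended tori unstable.

Several cases remain open. For strictly ideal flows we have not decided the range $1-\Sigma^2/4\le\Gamma\le1$, and above it we have not excluded a state of permanent meridional motion. When both $Q$ and $l$ are nonzero, the criterion applies to any dragging profile $\varpi(r)$, but we have not derived that profile from the field equations. The perturbations considered are axisymmetric, with uniform $j$ and a fixed equation of state.

The model also omits self-gravity, which is known to favor the instability \cite{AKL}. As an order-of-magnitude estimate, this omission should matter least for the tori of Eq.~\eqref{final}, whose mass ratio tends to zero. The stability of the KR background itself is a separate problem \cite{KRstab}. Finally, stellar orbits \cite{Qi} and Solar System tests \cite{Yang} constrain $l$ independently of the shadow. If the Solar System bound, $|l|\lesssim10^{-12}$, also applies near black holes, Eq.~\eqref{final} requires unrealistically large tori. In the range considered in Ref.~\cite{Junior}, however, the sign of $l$ can decide whether a torus survives.

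\end{document}
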